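# Certifying MCMC Convergence by Simulation: Reduced Runs Supply the Missing Test Quantity

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulation-based calibration checking (SBC) can show that a sampler is wrong, but a pass comes with no bound on the error. The ratio of the posterior density to the sampler's density is known to detect every error. For Markov chain Monte Carlo (MCMC), however, the denominator is intractable. We show that Chib's reduced-run estimator, started at the draw, can replace it. The estimator bounds the entropy of the chain's output from below, up to a term that is summable over iterations whether or not the chain mixes. This yields a variant of SBC that bounds the Kullback–Leibler divergence to the posterior from above.

For every model on $\{0,1\}^D$, every random-scan Gibbs or lazy reversible sampler, and every initialization, we obtain a finite-sample convergence certificate from $\tilde O(D^2)$ simulated datasets. If each parameter decorrelates within $s$ steps when the preceding ones are held fixed, a converged sampler is certified with runs of length $\tilde O(Ds)$. We give versions for continuous parameters. Lower bounds show that convergence alone cannot guarantee a certificate, and that the factor $D$ cannot be removed in general. We also prove that no bounded test quantity decorrelates more than $D^{o(1)}$ times more slowly than the individual parameters do in the reduced runs.

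## 1. Introduction

Simulation-based calibration checking (SBC; Cook et al., 2006; Talts et al., 2018) simulates a parameter $\tilde\theta$ and data $y$ from a model, fits the model to $y$, and compares the resulting draws with $\tilde\theta$. Modrák et al. (2025) showed that its sensitivity depends on the test quantities $f(\theta,y)$ used in the comparison. Their Theorem 6 gives one quantity that detects every error: the posterior density divided by the density of the sampler's output. They point out that it is impractical and recommend the likelihood in its place. This leaves open what users most want to know. Is there a computable check whose success shows that the draws are accurate?

Throughout, the model has joint density $\pi_{\rm joint}(y,\theta)$. Suppressing $y$, we write $\pi$ for the posterior and $\ell(\theta)=\log\pi_{\rm joint}(y,\theta)$. We assume that we can simulate from the model and evaluate $\ell$.

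### 1.1. What the likelihood check misses

Let $\nu$ be the law of a draw from the sampler and $h(\nu)=-\mathrm E_\nu\log\nu$ its entropy. Then

$$
\mathrm{KL}(\nu\|\pi)=\big[\mathrm E_\pi\ell-\mathrm E_\nu\ell\big]+\big[h(\pi)-h(\nu)\big].\tag{1}
$$

Simulation measures the first bracket, because $\tilde\theta$ is an exact posterior draw given $y$. The difficulty is to bound $h(\nu)$ from below. A chain may be confined to a tiny part of the posterior in which the likelihood, and everything else that we monitor, looks typical.

Our approach uses a property of MCMC that holds even when it fails to converge. After enough iterations, a transition targeting $\pi$ acts on $\nu$ almost as the same transition targeting $\nu$ would. Further runs started at a draw can therefore measure $\nu$ itself.

### 1.2. Proposed SBC variant

Describe the parameter by bits $z_1(\theta),\dots,z_D(\theta)$. Fix an even run length $s\ge2$ and a small $\gamma\in(0,1)$. A *reduced run* at level $k$ consists of $s$ transitions with $z_{<k}=(z_1,\dots,z_{k-1})$ held fixed.

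A *search* at level $k$, from a state $x$ for a value $b\in\{0,1\}$, repeats independent reduced runs from $x$ until one ends with $z_k=b$. After each unsuccessful run it gives up with probability $\gamma$. If it makes $n$ runs, its *score* is $\sum_{j=1}^{n-1}1/j$. We use searches in two ways.

- $\mathrm{Return}(\theta)$: for each $k$, search from $\theta$ for its own bit $z_k(\theta)$. Add the scores.
- $\mathrm{Reach}(\theta,\tilde\theta)$: start at $\theta$. For $k=1,\dots,D$, search for $z_k(\tilde\theta)$ and move to the end state of the successful run. Add the scores. If a search gives up, keep its score, add $\log2$ for each later bit, and stop.

Each simulation draws $(\tilde\theta,y)$, runs the chain on $y$ without using $\tilde\theta$, takes one iterate $\theta$, and reports the *gap*

$$
\Gamma=\big[\ell(\tilde\theta)-\ell(\theta)\big]+\big[\mathrm{Reach}(\theta,\tilde\theta)-\mathrm{Return}(\theta)\big]+R(\theta).\tag{2}
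$$

The term $R$ is zero for discrete parameters and is a discretization correction otherwise. The two brackets correspond to those in (1).

### 1.3. Practical considerations

For a Gibbs sampler, a reduced run treats some parameters as data. For a discrete Metropolis sampler, it rejects moves that change the fixed bits. The user need not know the right $s$: runs that are too short can prevent a pass, but they do not invalidate one. As with ordinary SBC, the conclusion is an average over datasets generated by the model.

### 1.4. Importance of reduced runs

We prove that the mean gap bounds the error of an ordinary, non-annealed chain, with no assumption on its mixing (Theorems 1 and 2). For a converged chain the gap is small as soon as $D$ scalar autocovariances are small (Theorem 3). Together these give our main result, a certificate with controlled error probability and polynomial cost (Theorem 4). To our knowledge, no earlier diagnostic for general MCMC samplers has both this validity and such a guarantee of acceptance.

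Section 2 reviews related work, Section 3 states the results, and Section 4 discusses their use and limits. Proofs are in Appendices A and B.

## 2. Related work

Earlier work falls into simulation-based checks, convergence diagnostics, and the methods from which we take our ingredients.

### 2.1. SBC-like checks

Yao and Domke (2023) learn test quantities with a classifier. Its performance bounds a divergence from below, so it can detect errors but cannot exclude them. Domke (2021) estimates a symmetrized divergence when the approximation has a tractable density. Grosse et al. (2016) bound one for annealed importance sampling by estimating the marginal likelihood from both sides. Equation (2) follows their two-sided idea.

Cusumano-Towner and Mansinghka (2017) extend that approach to algorithms whose internal random choices can be inferred. They state that this inference is inaccurate for ordinary MCMC, and they leave a practical solution for that case open. We avoid inferring the chain's history altogether.

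### 2.2. Convergence diagnostics

Diagnostics such as that of Gelman and Rubin (1992) test necessary conditions for convergence. The Gibbs stopper of Ritter and Tanner (1992) is close in spirit to our method. It monitors the ratio of the target density to a mixture estimate of the chain's density.

Couplings give upper bounds on the error (Biswas et al., 2019; Corenflos and Dau, 2025). They need a coupling that meets quickly, and rapid mixing does not guarantee a Markovian one (Kumar and Ramesh, 2001). Bhatnagar et al. (2011) proved that diagnosing convergence is computationally hard in general. Our Theorem 6 adapts the lower bound of Goldreich and Ron (2002) for testing expansion.

### 2.3. Miscellaneous

Reduced runs are due to Chib (1995). Related constructions appear in approximate counting (Jerrum et al., 1986) and in computing absolute entropies in physics (White and Meirovitch, 2004). Neal (1999) observed that Chib's estimate is wrong when the chain misses modes. We show that it nevertheless gives a valid bound for the law of the chain. The harmonic score is the inverse binomial estimator of a log probability (DeGroot, 1959).

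That slowly mixing chains become locally stationary, with approximately correct conditionals, is exploited by Liu et al. (2024) and Jayakumar et al. (2024). Theorem 1 can be read as a log-Sobolev inequality with a computable defect, in the spirit of the heat kernel bounds of Davies and Simon (1984).

Conditioning on one coordinate at a time goes back to Lu and Yau (1993). The closest recent result is by Chen et al. (2025), who assume one-coordinate functional inequalities under every conditioning and add their constants over the levels. Huang et al. (2025) obtain weak Poincaré inequalities from typical localizations. Our Theorem 5 needs only scalar averages over typical conditionings, and its second part avoids the additive loss.

## 3. Theoretical results

Logarithms are natural unless marked. We follow each formal statement with an explanation in words.

**Definition 1 (Bits, cells).** Either $\Theta=\{0,1\}^D$ with counting measure and $z(\theta)=\theta$, or $\Theta=[0,1]^d$ with Lebesgue measure and $z(\theta)$ lists the first $D/d$ binary digits of every coordinate in a fixed order. We assume $D\ge4$. A *cell* is a set on which $z$ is constant. Its volume $v$ is $1$ in the first case and $2^{-D}$ in the second.

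Densities may vanish, so every finite parameter space is covered. Real parameters can be mapped to the unit interval.

An *auxiliary-variable kernel* draws a variable $u$ given the current state and then draws the new state from $\pi(\cdot\mid u)$ (Andersen and Diaconis, 2007). Random-scan Gibbs sampling has $u=(i,\theta_{-i})$ with $i$ uniform. The lazy version $(I+K')/2$ of any $\pi$-reversible kernel $K'$ also has this form: take $u$ to be the unordered pair $\{\theta,\theta'\}$ with $\theta'\sim K'(\theta,\cdot)$.

**Definition 2 (Sampler, reduced kernels).** A *sampler* is a kernel $K$ with reduced kernels $P_1,\dots,P_{D+1}$ of one of three types.

- **Type I.** $\Theta$ is finite and $K$ is any auxiliary-variable kernel, with auxiliary variable $u$. The kernel $P_k$ uses the auxiliary variable $(u,z_{<k})$.
- **Type II.** $\Theta=[0,1]^d$, $K$ is the random-scan Gibbs sampler, and $P_k$ is defined in the same way.
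- **Type III.** For $k\le D$, $P_k$ is any auxiliary-variable kernel whose auxiliary variable determines $z_{<k}$. The kernel $P_{D+1}$ has auxiliary variable $z$. For an arbitrary $\pi$-invariant kernel $K_0$,
$$K=\tfrac12K_0+\tfrac1{2(D+1)}\sum_{k=1}^{D+1}P_k .$$

A reduced run at level $k$ applies $P_k^s$. We set $N=3Ds$.

Types I and II are unmodified samplers. Type III covers any invariant algorithm, including Hamiltonian Monte Carlo and systematic scans, once reduced moves are mixed in.

**Definition 3 (Correction).** For finite $\Theta$, $R=0$. For a continuous sampler of type III, $R(\theta)$ is the log ratio of $\pi(\theta)$ to the average of $\pi$ over the cell of $\theta$. For type II, it is the sum over $i$ of the log ratios of $\pi(\theta)$ to the average of $\pi$ as $\theta_i$ alone ranges over that cell.

No normalizing constant is needed. If $\ell$ varies by at most $\omega$ on the cell, then $R\le d\omega$. We assume that $\ell$ and $R$ are integrable under the laws considered, which is automatic in Theorem 4.

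**Definition 4 (Dissipation, memory).** For $\mathrm{KL}(\nu\|\pi)<\infty$, the *dissipation* is

$$\delta(\nu)=\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\nu K\|\pi)\ge0 .$$

Let $c_k(x,b)=P_k^s(x,\{z_k=b\})$ and $\pi_k(x,b)=\pi(z_k=b\mid z_{<k}(x))$. The *memory* of the reduced runs is

$$a(s)=\max_{k\le D}\mathrm E\,|c_k(\theta,1)-\pi_k(\theta,1)|,\qquad (y,\theta)\sim\pi_{\rm joint}.$$

Let $C(s)$ be the largest, over $k$, of the mean lag-$s$ autocovariance of bit $k$ in a stationary run at level $k$. Reversibility gives $a(s)^2\le C(s)\le a(s)$. Small memory therefore means that $D$ scalar traces decorrelate for typical data and typical fixed values.

### 3.1. The entropy of MCMC output

**Theorem 1 (Entropy bound).** For every sampler, every $y$, and every $\nu$ with $\mathrm{KL}(\nu\|\pi)<\infty$,

$$h(\nu)\ \ge\ \mathrm E_\nu\big[\mathrm{Return}(\theta)-R(\theta)\big]+\log v-N\delta(\nu).$$

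Along a chain started from $\nu_0$, the dissipations sum to at most $\mathrm{KL}(\nu_0\|\pi)$, however badly the chain mixes. The remaining terms can be simulated. Equivalently, the randomized test quantity $F=\ell+\mathrm{Return}-R+\log v$ satisfies

$$\mathrm E_\nu F\le\log\pi_{\rm marg}(y)-\mathrm{KL}(\nu\|\pi)+N\delta(\nu),\tag{3}$$

where $\pi_{\rm marg}$ is the marginal likelihood. In this sense $F$ replaces the log density ratio of Modrák et al.

### 3.2. Correctness

Let $X_0,X_1,\dots$ be the chain after an arbitrary warm-up, and let $\nu_t$ be the law of $X_t$ given $y$. For a run length $T$, evaluate the gap at $\theta=X_J$, where $J$ is independent of everything else and

$$\Pr(J=t)\propto(1-1/N)^{T-1-t},\qquad t=0,\dots,T-1.\tag{4}$$

**Theorem 2 (The gap bounds the error).** Fix $y$.

1. If $\mathrm{KL}(\nu_0\|\pi)<\infty$ and $T\ge N$, then
$$\mathrm{KL}(\nu_T\|\pi)\le\mathrm E[\Gamma\mid y]+D\gamma+2e^{-T/N}\,\mathrm{KL}(\nu_0\|\pi).$$
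2. Suppose that the sampler and $R$ are built from a possibly incorrect density $\pi'$, while $\ell$ and $\tilde\theta$ come from the intended model. Take $J$ uniform on $\{0,\dots,T-1\}$ and let $\bar\nu$ be the law of $X_J$. Then
$$\mathrm{KL}(\bar\nu\|\pi)\le\mathrm E[\Gamma\mid y]+D\gamma+\frac NT\,\mathrm{KL}(\nu_0\|\pi').$$

Averaging over $y$ turns the first term into the mean of the simulated gaps. In part 1 the remainder decays at a rate chosen by the user, which involves no property of the posterior. Part 2 shows that an error in the coded density also enlarges the gap.

An upper bound is useful only if it is small for good samplers.

**Theorem 3 (Tightness).** Suppose that $\gamma\le D^{-2}$, that $a(s)\le\gamma^2$, and that $\theta$ is an exact posterior draw, independent of $\tilde\theta$ given $y$. Then

$$\mathrm E\big[\mathrm{Reach}(\theta,\tilde\theta)-\mathrm{Return}(\theta)\big]\le2D^2\gamma,$$

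and the expected number of reduced runs is at most $7D$.

The first bracket of (2) has conditional mean zero in this case. The mean gap is therefore at most $2D^2\gamma+\mathrm ER$.

### 3.3. A certificate from finitely many simulations

A sample mean can miss rare, very large gaps. Truncation removes this problem, along with the dependence on the initial divergence. Given $0<\varepsilon\le1/2$ and $0<\alpha<1$, set

$$\gamma=\frac{\varepsilon}{20D^2},\qquad L=2D\log\frac1\gamma,\qquad T=\Big\lceil N\log\frac{4L}\gamma\Big\rceil,\qquad S=\Big\lceil\frac{800L^2}{\alpha\varepsilon^2}\Big\rceil .$$

A simulation is *flagged* if $\ell(\tilde\theta)-\ell(X_0)>L$, and it then reports $\Gamma^*=5L$. Otherwise it reports (2) at the iterate (4), with the first bracket clipped to $[-4L,4L]$ and with $R$ omitted. The check *accepts* if the mean of $S$ independent values of $\Gamma^*$ is at most $\varepsilon/2$.

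For continuous parameters only, we require that $\ell$ varies by at most $\gamma^2$ on each cell. For a log density with Lipschitz constant $\Lambda\ge1$, this takes $D=O(d\log(d\Lambda/\varepsilon))$ bits. We also end the warm-up with a draw from $\pi$ restricted to the current cell, which rejection sampling then provides cheaply.

The error to be certified is

$$\mathrm{Err}=\mathrm E\min\Big\{1,\ \mathrm{KL}\big(\text{law of }X_T\text{ given }y\text{ and }z(X_0)\,\big\|\,\pi\big)\Big\}.$$

**Theorem 4 (Convergence certificate).** For every model, sampler, warm-up and even $s$, the following hold.

1. If $\mathrm{Err}>\varepsilon$, the check accepts with probability at most $\alpha$.
2. If $a(s)\le\gamma^2$ and $\mathrm E\,\mathrm{TV}(\nu_0,\pi)\le\gamma^2$, the check accepts with probability at least $1-\alpha$. Each simulation then uses $O(Ds\log(D/\varepsilon))$ transitions after warm-up, in expectation.

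By Pinsker's inequality, $\mathrm{Err}\le\varepsilon$ bounds the mean total variation error by $\sqrt\varepsilon$, at time $T$ and at all later times. A pass thus covers all posterior probabilities at once. It also concerns a single chain given where its warm-up ended, so chains stuck in different modes cannot compensate for one another.

If the reduced kernels have relaxation time at most $\tau$, then $a(s)\le e^{-s/\tau}$, and $T=O(D\tau\log^2(D/\varepsilon))$ suffices. Someone who knew that the chain had relaxation time $\tau$ would use the standard bound $\tau\log(1/\pi(X_0))$, which is of order $D\tau$ for a diffuse discrete posterior. The check matches this up to logarithms without assuming any value of $\tau$.

### 3.4. Parameters as test quantities

The condition on memory involves only $D$ binary quantities. The next result shows that they control all others.

**Theorem 5 (Single bits control the chain).** Let $\Theta=\{0,1\}^D$ and let the chain be stationary given $y$.

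1. The conditional mutual information satisfies
$$I(X_0;X_t\mid y)\le2D\sqrt{a(s)}+De^{-t/N}.$$
2. There is a universal constant $C$ with the following property. For every sampler of type I, every test quantity with $|f|\le1$, and every $0<\varepsilon\le1/2$,
$$\mathrm E\,\mathrm{Cov}\big(f(X_0,y),f(X_t,y)\mid y\big)\le8Da(s)+\varepsilon$$
whenever $t\ge s\exp\big(C\sqrt{\log(D/\varepsilon)\log\log D}\big)$.

For inverse polynomial $\varepsilon$, the factor in part 2 is $D^{o(1)}$. A slow test quantity, however complicated, therefore forces a single bit to retain memory for almost as long in some reduced run.

### 3.5. Limits on any check

Theorem 4 may fail to accept a correct sampler whose reduced runs are slow. Every efficient valid check must sometimes fail in this way.

**Theorem 6 (Convergence alone does not suffice).** There are $c>0$ and infinitely many $D$ with the following property. Consider models on $\{0,1\}^D$ without data, each with its random-scan Gibbs sampler and a given starting point. Let a check use at most $2^{cD}$ density evaluations and exact draws. Suppose that it accepts with probability at least $2/3$ whenever the spectral gap is at least $cD^{-3}$. Then it accepts with probability at least $1/2$ for some model in which the total variation error is at least $1/2$ at all times.

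This applies to ordinary SBC with any test quantities computable within that budget, including learned ones. A check designed to pass all rapidly mixing samplers cannot also certify them.

**Theorem 7 (The factor $D$).** For the uniform posterior on $\{0,1\}^D$, there is a sampler of type III with $a(s)\le2^{-s}$ and total variation error at most $(3/4)^t$ from any start. Consider a check that learns about a sampler from at most $B$ transitions of its kernels, started at states of the check's choice. If it accepts this sampler with probability $p$, then it accepts another sampler of type III with probability at least $p-1/20$. That sampler has error at least $1/2$, from every starting point, for all

$$t\le\frac{D-1}{\log_2(10DB^2+1)} .$$

With a polynomial budget, the first sampler cannot be certified before order $D/\log D$ iterations. Theorem 4 certifies it after $O(D\log^2D)$.

## 4. Conclusions

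### 4.1. Choosing test quantities for MCMC

Modrák et al. recommend monitoring the parameters and the likelihood. Our results show how to complete that choice for MCMC. The log joint density measures the first part of the error in (1). The parameters, monitored in reduced runs, bound the second. No model-specific test quantity has to be designed or learned. A suitable $s$ can be found by doubling it and dividing $\alpha$ among the attempts.

### 4.2. Limitations

The certificate is an average over the prior predictive distribution and gives no guarantee for an atypical dataset. The transitions must be implemented correctly for the density that they target. Acceptance is guaranteed only when the reduced runs decorrelate.

The total cost, $\tilde O(D^3s/(\alpha\varepsilon^2))$ transitions plus warm-ups, is large, and we have not tested the method numerically. Continuous samplers other than random-scan Gibbs must be modified as in type III. Theorem 7 concerns type III, and we do not know whether the factor $D$ is necessary for the plain Gibbs sampler.

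### 4.3. Implications for non-SBC checks

Inequality (3) does not use a simulated parameter, so it also holds for observed data. Up to the dissipation term, it is an evidence lower bound for ordinary MCMC. Any upper bound on the marginal likelihood turns it into an error bound for that dataset. The only role of $\tilde\theta$ in (2) is to supply such an upper bound.

## References

- Andersen, H. C. and Diaconis, P. (2007). Hit and run as a unifying device. *J. Soc. Fr. Stat.* 148.
- Bhatnagar, N., Bogdanov, A. and Mossel, E. (2011). The computational complexity of estimating MCMC convergence time. *RANDOM*.
- Biswas, N., Jacob, P. E. and Vanetti, P. (2019). Estimating convergence of Markov chains with L-lag couplings. *NeurIPS*.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
- Chen, X., Feng, W., Ju, Z., Miao, T., Yin, Y. and Zhang, X. (2025). Faster mixing of the Jerrum–Sinclair chain. arXiv:2504.02740.
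- Chib, S. (1995). Marginal likelihood from the Gibbs output. *JASA* 90.
- Cook, S. R., Gelman, A. and Rubin, D. B. (2006). Validation of software for Bayesian models using posterior quantiles. *JCGS* 15.
- Corenflos, A. and Dau, H.-D. (2025). General coupling-based f-divergence diagnostics for Markov chain Monte Carlo. arXiv:2510.07559.
- Cusumano-Towner, M. F. and Mansinghka, V. K. (2017). AIDE: An algorithm for measuring the accuracy of probabilistic inference algorithms. *NeurIPS*.
- Davies, E. B. and Simon, B. (1984). Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians. *J. Funct. Anal.* 59.
- DeGroot, M. H. (1959). Unbiased sequential estimation for binomial populations. *Ann. Math. Statist.* 30.
- Domke, J. (2021). An easy to interpret diagnostic for approximate inference: Symmetric divergence over simulations. arXiv:2103.01030.
- Gelman, A. and Rubin, D. B. (1992). Inference from iterative simulation using multiple sequences. *Statist. Sci.* 7.
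- Goldreich, O. and Ron, D. (2002). Property testing in bounded degree graphs. *Algorithmica* 32.
- Grosse, R. B., Ancha, S. and Roy, D. M. (2016). Measuring the reliability of MCMC inference with bidirectional Monte Carlo. *NeurIPS*.
- Huang, B., Mohanty, S., Rajaraman, A. and Wu, D. X. (2025). Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses. *STOC*.
- Jayakumar, A., Lokhov, A. Y., Misra, S. and Vuffray, M. (2024). Discrete distributions are learnable from metastable samples. arXiv:2410.13800.
- Jerrum, M., Valiant, L. and Vazirani, V. (1986). Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43.
- Kumar, V. S. A. and Ramesh, H. (2001). Coupling vs. conductance for the Jerrum–Sinclair chain. *Random Structures & Algorithms* 18.
- Liu, K., Mohanty, S., Raghavendra, P., Rajaraman, A. and Wu, D. X. (2024). Locally stationary distributions: A framework for analyzing slow-mixing Markov chains. arXiv:2405.20849.
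- Lu, S. L. and Yau, H.-T. (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. *Comm. Math. Phys.* 156.
- Modrák, M., Moon, A. H., Kim, S., Bürkner, P., Huurre, N., Faltejsková, K., Gelman, A. and Vehtari, A. (2025). Simulation-based calibration checking for Bayesian computation: The choice of test quantities shapes sensitivity. *Bayesian Analysis* 20. arXiv:2211.02383.
- Neal, R. M. (1999). Erroneous results in "Marginal likelihood from the Gibbs output". Unpublished note.
- Ritter, C. and Tanner, M. A. (1992). Facilitating the Gibbs sampler: The Gibbs stopper and the griddy-Gibbs sampler. *JASA* 87.
- Talts, S., Betancourt, M., Simpson, D., Vehtari, A. and Gelman, A. (2018). Validating Bayesian inference algorithms with simulation-based calibration. arXiv:1804.06788.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
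- White, R. P. and Meirovitch, H. (2004). A simulation method for calculating the absolute entropy and free energy of fluids. *PNAS* 101.
- Yao, Y. and Domke, J. (2023). Discriminative calibration: Check Bayesian computation from simulations and flexible classifier. *NeurIPS*.

## Appendix A: Formalized theory and proofs

We write $H_\nu$ for Shannon entropy under $\nu$, and $\Pi$ for the joint law of $(y,\theta)$. For a probability $c$, let $\bar c=\gamma+(1-\gamma)c$, so that $\bar c\ge\max(c,\gamma)$. Until the proof of Theorem 3, $y$ is fixed.

**Lemma 1 (Scores).** A search at level $k$ from $x$ for $b$ makes $1/\bar c_k(x,b)$ runs on average. Its mean score is $-\log\bar c_k(x,b)$, and the $L^2$ norm of its score is at most $\log(1/\gamma)+1+\sqrt2$.

*Proof.* The number of runs satisfies $\Pr(n>j)=(1-\bar c)^j$. The mean score is therefore $\sum_{j\ge1}(1-\bar c)^j/j=-\log\bar c$. The score is at most $1+\log n$, and Markov's inequality gives $\Pr(\log n>\log(1/\gamma)+t)\le e^{-t}$. ∎

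For an auxiliary variable $u$, define

$$\kappa_u=\mathrm E\,\mathrm{KL}\big(\nu(\cdot\mid u)\,\|\,\pi(\cdot\mid u)\big),$$

with $u$ generated from $\theta\sim\nu$. Write $\kappa_k$ for this quantity when $u$ is the auxiliary variable of $P_k$.

**Lemma 2 (Dissipation).** For types I and II, $\kappa_k\le\delta(\nu)$ for all $k\le D+1$. For type III, $\sum_{k\le D+1}\kappa_k\le2(D+1)\delta(\nu)$.

*Proof.* Let $P$ be a kernel with auxiliary variable $u$, and let $\nu^u,\pi^u$ be the laws of $u$ under $\nu,\pi$. The chain rule and data processing give

$$\kappa_u=\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\nu^u\|\pi^u)\le\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\nu P\|\pi).$$

Enlarging $u$ to $(u,z_{<k})$ can only decrease the middle expression. This proves the claim for types I and II. For type III, use also the convexity of KL and $\mathrm{KL}(\nu K_0\|\pi)\le\mathrm{KL}(\nu\|\pi)$. ∎

The next lemma is the central step.

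**Lemma 3 (One bit).** For $k\le D$,

$$\mathrm E_\nu\big[-\log c_k(\theta,z_k(\theta))\big]\le H_\nu(z_k\mid z_{<k})+s\kappa_k .$$

*Proof.* Write $P=P_k$ and $r=s/2$. Let $Q$ be the kernel that draws the same auxiliary variable as $P$ but then draws the new state from $\nu(\cdot\mid u)$. It is $\nu$-reversible and preserves $z_{<k}$.

Started from $\nu$, the $Q$-chain is stationary. The chain rule along its first $r$ steps, including the auxiliary variables, followed by data processing, gives

$$\int\nu(dx)\,\mathrm{KL}\big(Q^r(x,\cdot)\,\|\,P^r(x,\cdot)\big)\le r\kappa_k.\tag{5}$$

Put $g(w,b)=P^r(w,\{z_k=b\})$, so that $c_k(x,b)=\int P^r(x,dw)\,g(w,b)$. The Gibbs variational inequality gives

$$-\log c_k(x,z_k(x))\le\int Q^r(x,dw)\big[-\log g(w,z_k(x))\big]+\mathrm{KL}\big(Q^r(x,\cdot)\|P^r(x,\cdot)\big).$$

Let $X\sim\nu$ and $W\sim Q^r(X,\cdot)$. By (5), the left side of the lemma is at most $\mathrm E[-\log g(W,z_k(X))]+r\kappa_k$.

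By reversibility, $X$ given $W$ has law $Q^r(W,\cdot)$. Hence

$$\mathrm E[-\log g(W,z_k(X))]=H(z_k(X)\mid W)+\mathrm E\,\mathrm{KL}\big(Q^r(W,\{z_k=\cdot\})\,\|\,g(W,\cdot)\big).$$

The first term is at most $H_\nu(z_k\mid z_{<k})$, because $z_{<k}(X)=z_{<k}(W)$. The second is at most $r\kappa_k$, by data processing, (5), and $W\sim\nu$. ∎

**Lemma 4 (Within a cell).** We have $h(\pi)\le H_\pi(z)+\log v$ and

$$h(\nu)\ge H_\nu(z)+\log v-\mathrm E_\nu R-d'\kappa_{D+1},$$

where $d'=d$ for type II and $d'=1$ otherwise.

*Proof.* The finite case is immediate. Otherwise let $\lambda_z$ be uniform on the cell $z$. Then

$$h(\nu)=H_\nu(z)+\log v-\mathrm E\,\mathrm{KL}(\nu(\cdot\mid z)\|\lambda_z).$$

The same identity for $\pi$ proves the first claim. For type III, the expected divergence equals $\kappa_{D+1}+\mathrm E_\nu R$.

For type II we use subadditivity of relative entropy (Boucheron et al., 2013, Chapter 4): for a product measure $\lambda=\bigotimes_i\lambda_i$,

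$$\mathrm{KL}(\mu\|\lambda)\le\sum_i\mathrm E_\mu\mathrm{KL}(\mu(\cdot\mid\theta_{-i})\|\lambda_i).$$

Apply this to $\mu=\nu(\cdot\mid z)$ and $\lambda=\lambda_z$, and average over $z$. The $i$th term is $\mathrm E\,\mathrm{KL}(\nu(\cdot\mid\theta_{-i},z)\|\pi(\cdot\mid\theta_{-i},z))$ plus the mean of the $i$th summand of $R$. These terms sum to $d\kappa_{D+1}+\mathrm E_\nu R$. ∎

**Proof of Theorem 1.** Lemmas 1 and 3 and $\bar c_k\ge c_k$ give

$$\mathrm E_\nu\mathrm{Return}\le H_\nu(z)+s\sum_{k\le D}\kappa_k .$$

Combine this with Lemma 4. By Lemma 2, $s\sum_{k\le D}\kappa_k+d'\kappa_{D+1}$ is at most $(Ds+d')\delta(\nu)$ for types I and II, and at most $2(D+1)s\,\delta(\nu)$ for type III. Both are at most $N\delta(\nu)$. ∎

**Lemma 5 (Reach).** If $\tilde\theta\sim\pi$ is independent of $\theta$, then for any reduced kernels,

$$\mathrm E\,\mathrm{Reach}(\theta,\tilde\theta)\ge H_\pi(z)-D\gamma .$$

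*Proof.* Everything before level $k$ depends on $\tilde\theta$ only through $z_{<k}(\tilde\theta)$. Given that history and those bits, the next target bit has law $\pi(z_k\mid z_{<k})$.

If the procedure has stopped, the charge $\log2$ is at least the entropy of this law. Otherwise, from the current state $x$, the mean score for target $b$ is $-\log\bar c_k(x,b)$. Since $\sum_b\bar c_k(x,b)=1+\gamma$, the average over $b$ is at least the entropy minus $\log(1+\gamma)$. Sum over $k$. ∎

**Proof of Theorem 2.** Write $k_t=\mathrm{KL}(\nu_t\|\pi)$ and $g_t=\mathrm E[\Gamma\mid y,J=t]+D\gamma$. In (1), bound $h(\pi)$ by Lemmas 4 and 5, and $h(\nu_t)$ by Theorem 1. This gives

$$k_t\le g_t+N\delta(\nu_t).\tag{6}$$

In part 1, $\delta(\nu_t)=k_t-k_{t+1}$, so $k_{t+1}\le(1-1/N)k_t+g_t/N$. Iterating, with $\rho=(1-1/N)^T$,

$$k_T\le\rho k_0+(1-\rho)\,\mathrm Eg_J .$$

Divide by $1-\rho$, and use $k_T\ge0$ and $\rho/(1-\rho)\le2e^{-T/N}$.

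In part 2, apply Theorem 1 with $\pi'$ as the target. Then (6) holds with the dissipation measured relative to $\pi'$, and these dissipations sum to at most $\mathrm{KL}(\nu_0\|\pi')$. Average over $t$ and use the convexity of KL. ∎

**Proof of Theorem 3.** Write $a=a(s)$ and $H_k=\mathrm E\,H_\pi(z_k\mid z_{<k})$. The maps $c\mapsto\log\bar c$ and $c\mapsto1/\bar c$ have Lipschitz constants at most $1/\gamma$ and $1/\gamma^2$.

*Return.* Take $(y,\theta)\sim\Pi$ and evaluate all terms at $(\theta,z_k(\theta))$. Jensen's inequality gives $\mathrm E\log(\bar\pi_k/\pi_k)\le\log(1+\gamma)$. For any $\gamma\in(0,1)$, therefore,

$$\mathrm E\log(\bar c_k/\pi_k)\le\gamma+a/\gamma.\tag{7}$$

Thus $\mathrm E\,\mathrm{Return}\ge\sum_kH_k-2D\gamma$. The mean number of runs at level $k$ is at most $\mathrm E[1/\bar\pi_k]+a/\gamma^2\le3$.

*Reach.* Let $\mu_k$ be the sub-probability law of $y$ and the current state, on the event that the first $k$ searches succeed. Then $\mu_0=\Pi$. A search at level $k$ from $x$ for $b$ succeeds and ends in $dx'$ with probability

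$$V_b(x,dx')=\mathbb I[z_k(x')=b]\,P_k^s(x,dx')/\bar c_k(x,b).$$

After $k-1$ successes, $z_{<k}(x)=z_{<k}(\tilde\theta)$. As in Lemma 5, the target bit has law $\pi_k(x,\cdot)$. So $\mu_k=\mu_{k-1}V$, where $V=\sum_b\pi_k(x,b)V_b$.

Compare $V$ with $V'=\sum_bc_k(x,b)V_b$. We have $V'\le P_k^s$, and hence $\Pi V'\le\Pi$. By Cauchy–Schwarz, the mass of $V'$ is

$$\sum_b\frac{c_k(x,b)^2}{\bar c_k(x,b)}\ge\frac1{1+\gamma}\ge1-\gamma .$$

Each of $\Pi V$ and $\Pi V'$ exceeds the other by a measure of mass at most $a$. By induction, $\mu_k\le\Pi+\xi_k$ for a nonnegative measure $\xi_k$ of mass at most $ka$. The probability of giving up at level $k$ is then at most $\gamma+a+(k-1)a\le2\gamma$.

Under $\Pi$, the mean score at level $k$ is at most $H_k+a/\gamma\le H_k+\gamma$. The measure $\xi_{k-1}$ adds at most $Da\log(1/\gamma)\le\gamma$, since $D\gamma\log(1/\gamma)\le\sqrt\gamma\log(1/\gamma)\le1$. The charges after giving up have total mean at most $\sum_k2(k-1)\gamma\log2\le D^2\gamma$. Thus

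$$\mathrm E\,\mathrm{Reach}\le\sum_kH_k+2D\gamma+D^2\gamma .$$

The mean number of runs at level $k$ is at most $3+Da/\gamma\le4$. Subtract the bound for Return and use $D\ge4$. ∎

**Proof of Theorem 4.** Let $w(\theta)\ge0$ be minus the log posterior probability of the cell of $\theta$. On cells of positive probability, $\ell(\theta)-\ell(\theta')$ is within $1$ of $w(\theta')-w(\theta)$, and $R\le\gamma$. There are $2^D$ cells and $\gamma\le1/640$, so

$$\pi(w>t)\le2^De^{-t},\qquad\pi(w>L-1)\le e(2\gamma^2)^D\le\gamma^2.\tag{8}$$

By Lemma 1, Reach and Return each have mean in $[0,L/2]$ and $L^2$ norm at most $L$, given their arguments. Hence the mean of $\Gamma^*$ given $y$, $\tilde\theta$ and the chain lies in $[-5L,5L]$, and $\mathrm E(\Gamma^*)^2\le49L^2$. By Chebyshev's inequality, the sample mean is within $\varepsilon/4$ of $\mathrm E\Gamma^*$ with probability at least $1-\alpha$.

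*Part 1.* Condition on $y$ and $z(X_0)$, and put $w_0=w(X_0)$. The simulated parameter still has law $\pi$ and is independent of the chain.

Suppose first that $w_0\le2L$. The initial law is $\pi$ restricted to one cell, so its divergence from $\pi$ is $w_0$. By invariance, the law of every iterate is at most $e^{2L}\pi$. Therefore (8) gives

$$\mathrm E\big(\ell(\tilde\theta)-\ell(X_J)-4L\big)_+\le e^{2L}\int_{4L-1}^\infty2^De^{-t}\,dt\le\gamma .$$

So clipping lowers the mean gap by at most $\gamma$, and so does omitting $R$. Replacing flagged values by $5L$ cannot lower it. Also $2e^{-T/N}w_0\le\gamma$. Theorem 2 now bounds the divergence at time $T$ by

$$\mathrm E[\Gamma^*\mid y,z(X_0)]+(D+3)\gamma .$$

Suppose next that $w_0>2L$, allowing $w_0=\infty$. The simulation is flagged whenever $w(\tilde\theta)\le L-1$. By (8), the conditional mean of $\Gamma^*$ is at least $5L(1-2\gamma^2)\ge1$.

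Averaging over both cases gives $\mathrm{Err}\le\mathrm E\Gamma^*+(D+3)\gamma\le\mathrm E\Gamma^*+\varepsilon/4$. If $\mathrm{Err}>\varepsilon$, then $\mathrm E\Gamma^*>3\varepsilon/4$, which proves part 1.

*Part 2.* Suppose first that $\nu_0=\pi$. Then $X_J$ and $\tilde\theta$ are independent posterior draws, so the clipped bracket has mean zero by symmetry. By Theorem 3, the second bracket has mean at most $2D^2\gamma$. A flag requires $w(X_0)>L-1$, so flags add at most $10L\gamma^2$.

Passing to the actual $\nu_0$ adds at most another $10L\gamma^2$. Since $20L\gamma^2\le D\gamma$, we obtain $\mathrm E\Gamma^*\le3D^2\gamma<\varepsilon/4$.

From any start, the mean number of reduced runs is at most $2D/\gamma$. Under the hypothesis it is therefore at most $7D+\gamma^2\cdot2D/\gamma\le8D$. Adding the $T$ transitions of the chain gives the stated cost. ∎

For Theorem 5 we need a bound on the quadratic variation of powers of an increasing sequence of operators. Such powers need not be increasing. The proof uses the dyadic decomposition familiar from the Rademacher–Menshov theorem.

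**Lemma 6 (Powers).** Let $n=2^q$, and let $0\preceq G_0\preceq\dots\preceq G_n\preceq I$ be self-adjoint operators on a Hilbert space. For every vector $f$ and integer $m\ge1$,

$$\sum_{k<n}\|(G_{k+1}^m-G_k^m)f\|^2\le(q+2)^{2m}\langle f,(I-G_0)f\rangle .$$

*Proof.* For a sequence of vectors $g=(g_0,\dots,g_n)$, define

$$\mathcal V(g)^2=\max_{0\le j\le q}\sum_i\|g_{(i+1)2^j}-g_{i2^j}\|^2 .$$

Fix $j$, let $k<n$ range over the multiples of $2^j$, and put $k'=k+2^j$ and $A_k=G_{k'}-G_k$. Then

$$G_{k'}g_{k'}-G_kg_k=G_{k'}(g_{k'}-g_k)+A_kg_k .$$

Since $0\preceq A_k\preceq I$, every fixed vector $x$ satisfies

$$\sum_k\|A_kx\|^2\le\sum_k\langle x,A_kx\rangle\le\langle x,(I-G_0)x\rangle\le\|x\|^2.\tag{9}$$

Let $[k]_i$ be $k$ rounded down to a multiple of $2^i$. Then $g_k=g_0+\sum_{i<q}x_i(k)$, where $x_i(k)=g_{[k]_i}-g_{[k]_{i+1}}$. Each $x_i(k)$ is zero or the increment of $g$ over a dyadic interval of length $2^i$. Grouping the $k$ by that interval and applying (9) gives $\sum_k\|A_kx_i(k)\|^2\le\mathcal V(g)^2$.

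By the triangle inequality,

$$\mathcal V\big((G_kg_k)_k\big)\le(q+1)\mathcal V(g)+\langle g_0,(I-G_0)g_0\rangle^{1/2}.$$

Apply this $m$ times, starting from the constant sequence $f$. At each step $g_0$ is a power of $G_0$ applied to $f$, so the last term is at most $\langle f,(I-G_0)f\rangle^{1/2}$. Finally, $\sum_{i<m}(q+1)^i\le(q+2)^m$. ∎

**Proof of Theorem 5.** Write $a=a(s)$.

*Part 1.* Fix $y$ and a state $x$ with $\pi(x)>0$, and let $\nu=K^t(x,\cdot)$. Lemmas 2 and 3 give

$$\mathrm{KL}(\nu\|\pi)\le\sum_k\mathrm E_\nu\log\frac{c_k(\theta,z_k(\theta))}{\pi_k(\theta,z_k(\theta))}+N\delta(\nu).$$

Average over $(y,x)\sim\Pi$. The left side becomes $I_t=I(X_0;X_t\mid y)$. By stationarity, the sum becomes an expectation under $\Pi$. Optimizing (7) over $\gamma$ bounds it by $2D\sqrt a$. Thus $I_t\le2D\sqrt a+N(I_t-I_{t+1})$. Iterate, using $I_0\le D\log2$.

*Part 2.* Work in $L^2(\Pi)$. We have $\langle f,P_kf\rangle=\|\mathrm E[f\mid y,u,z_{<k}]\|^2$, so

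$$0\preceq K=P_1\preceq\dots\preceq P_{D+1}=I .$$

For $\sigma>0$, the resolvents $G_k=(I+\sigma(I-P_k))^{-1}$ are also increasing in $k$. Each is an average of powers of $P_k$, with a geometric exponent of mean $\sigma$. That exponent is below $s$ with probability at most $s/\sigma$. Consequently $G_k^m$ is an average of powers whose exponent is below $s$ with probability at most $(s/\sigma)^m$.

Let $E_k$ be conditional expectation given $(y,z_{<k})$, and put $M_k=E_{k+1}-E_k$. The $M_k$ are mutually orthogonal projections that sum to $I-E_1$. Since $P_{k+1}$ is self-adjoint and fixes functions of $(y,z_{\le k})$, we have $M_kG_{k+1}=M_k$. Hence

$$M_kf=M_k(G_{k+1}^m-G_k^m)f+M_kG_k^mf.\tag{10}$$

Suppose $|f|\le1$ and put $g=G_k^mf$. Then $|M_kg|\le2$. Because $z_k$ is binary,

$$\|M_kg\|_1=2\,\mathrm E\,|\mathrm{Cov}(g,z_k\mid y,z_{<k})|\le2\,\|G_k^m(z_k-E_kz_k)\|_1\le2\big(a+(s/\sigma)^m\big).$$

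The first inequality uses reversibility given $(y,z_{<k})$. The second uses that $P_k$ is a contraction on $L^1$. Thus $\|M_kg\|_2^2\le4(a+(s/\sigma)^m)$.

Square (10), sum over $k$, and apply Lemma 6 with $q=\lceil\log_2D\rceil$, padding the sequence with identities. Since $I-G_1\preceq\sigma(I-K)$,

$$\|f-E_1f\|^2\le A\,\langle f,(I-K)f\rangle+8D\big(a+(s/\sigma)^m\big),\qquad A=2(q+2)^{2m}\sigma.\tag{11}$$

Take $\sigma=s(16D/\varepsilon)^{1/m}$ and apply (11) to $K^tf$. Put $v_t=\|K^tf-E_1f\|^2$. As $I-K\preceq I-K^2$,

$$v_t\le A(v_t-v_{t+1})+8Da+\varepsilon/2 .$$

Hence $v_t\le8Da+\varepsilon/2+e^{-t/A}$. Since $K\succeq0$, the mean autocovariance at every lag of at least $2t$ is at most $v_t$.

It suffices to take $t\ge A\log(2/\varepsilon)$. The choice $m=\big\lceil\sqrt{\log(16D/\varepsilon)/\log(q+2)}\,\big\rceil$ gives

$$A\le2s\exp\big(5\sqrt{\log(16D/\varepsilon)\log(q+2)}\big).$$

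The factor $\log(2/\varepsilon)$ is absorbed by increasing $C$. ∎

## Appendix B: Formal analysis of two hard examples

**Example 1 (A hidden split; proof of Theorem 6).** Put $M=2^n$, $\Delta=64n$ and $D=76n$. Form a bipartite multigraph with $M$ vertices on each side from $\Delta$ independent random perfect matchings, indexed by colours $j$. In the *connected family*, the matchings are uniform. In the *split family*, both sides are halved, and the matchings are uniform subject to joining corresponding halves.

*The model.* Give the vertices distinct, uniformly random strings in $\{0,1\}^{3n}$, and append to each its complement. The resulting labels have weight $3n$ and pairwise Hamming distance at least $2$. A state is a triple in $\{0,1\}^{6n}\times\{0,1\}^{6n}\times\{0,1\}^\Delta$.

Replace an edge of colour $j$, with left label $x$ and right label $x'$, by the path

$$(x,0,0),\ (x,0,e_j),\ \dots,\ (x,x',e_j),\ \dots,\ (0,x',e_j),\ (0,x',0).$$

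It writes the ones of $x'$ one at a time and then erases those of $x$, so its length is $l=6n+2$. The target is uniform on the union $\Omega$ of these paths. The chain starts at a fixed left vertex.

Two interior states at Hamming distance one have the same colour and share a complete label. Indeed, if their complete labels lie in the same block, they are equal, because distinct labels have distance at least $2$. If they lie in different blocks, the states agree on one of those blocks, and a partly written label of weight $3n$ is complete. It follows that states of $\Omega$ at distance one are consecutive on a path. The Gibbs sampler moves to each such neighbour with probability $1/(2D)$. In the split family it never leaves one half of $\Omega$, so its error is always at least $1/2$.

*The connected family mixes.* We use the matrix Hoeffding inequality (Tropp, 2012). For independent centered symmetric $m\times m$ matrices $Z_1,\dots,Z_\Delta$ of norm at most one,

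$$\Pr\Big(\lambda_{\max}\Big(\sum_jZ_j\Big)\ge t\Big)\le me^{-t^2/(8\Delta)} .$$

Apply it to the centered adjacency matrices of the matchings, with $t=\Delta/2$. The mean adjacency matrix is negative semidefinite on vectors that sum to zero. With probability $1-o(1)$, the graph Laplacian therefore has gap at least $\Delta/2$.

Let $f$ be a function on $\Omega$, shifted to sum to zero over the original vertices $w$. Let $\mathcal S$ be the sum of its squared differences over adjacent states. Cauchy–Schwarz along each path gives $\frac\Delta2\sum_wf(w)^2\le l\mathcal S$. Comparing each state with the left end of its path then gives

$$\sum_{\theta\in\Omega}f(\theta)^2\le(l+1)\Big(2\Delta\sum_wf(w)^2+2l\mathcal S\Big)\le6l(l+1)\mathcal S .$$

The Dirichlet form is $\mathcal S/(2D|\Omega|)$, so the spectral gap is at least $1/(12Dl(l+1))$.

*The families look alike.* Let the check make $B\le2^{n/4}$ queries. We answer them using two kinds of request: a uniform left vertex, or the colour-$j$ neighbour of a vertex already seen. Each returns a label.

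An exact draw needs at most two requests. A density evaluation whose first block is a seen left label, or whose second block is a seen right label, needs at most one. Answer all other evaluations by zero. This is wrong only if one of the two blocks is an unseen label. Unseen labels are uniform among the unused strings, so this has probability $O(B/M^2)$ over the whole run.

In either family, a request whose answer is not already known returns a seen vertex with probability at most $(2B+1)/(M/2-2B)$. Couple the families by using the same randomness for the check and assigning the same random list of labels to vertices in order of discovery. The transcripts agree unless such a repeat or a wrong zero occurs, which has probability $O(B^2/M)=o(1)$.

The check therefore accepts a random member of the split family with probability at least $2/3-o(1)$. For large $n$, some member is accepted with probability at least $1/2$. ∎

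**Example 2 (Slow production of entropy; proof of Theorem 7).** For $k\le D$, let $P_k$ stay put with probability $1/2$. Otherwise let it add, modulo 2, a uniform vector supported on coordinates $k,\dots,D$. Put $K_0=P_1$. Then $a(s)\le2^{-s}$, and each step of $K$ produces an exact draw with probability at least $1/4$.

For the second sampler, fix for each $k$ a list of $10B^2$ independent vectors with the same uniform law. Let $P_k$ choose its increment uniformly from that list, and again put $K_0=P_1$. These kernels are lazy and symmetric and preserve $z_{<k}$, so the sampler is of type III.

Until some list position is chosen twice, the increments are independent and uniform, exactly as for the first sampler. A repeat among $B$ transitions has probability at most $\binom B2/(10B^2)\le1/20$. For some choice of lists, the check therefore accepts with probability at least $p-1/20$.

From any starting point, this sampler can reach at most $(10DB^2+1)^t$ states in $t$ steps. For the stated values of $t$ this is at most $2^{D-1}$, so the total variation error is at least $1/2$. ∎
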